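\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\Ol}{O_{\log}}
\newcommand{\vev}[1]{\langle #1\rangle}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Adv}{A}
\DeclareMathOperator{\Ret}{R}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
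\newtheorem{asm}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Weak Adiabatic Limit: a Short Proof]{Weak Adiabatic Limit with Massless Particles:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duch's theorem on the existence of the Wightman and Green functions in the Epstein--Glaser framework. The theorem covers the four-dimensional models whose interaction vertices all have dimension $4$, and those whose vertices all have dimension $3$ and contain a massive field. We prove both that the required normalization condition can be imposed and that it implies the existence of the weak adiabatic limit. The proof uses a single scaling bound in position space. One lemma shows how this bound behaves under Wick contractions, and another shows that, up to derivatives of the Dirac delta, it can be checked in one cone at a time. The limit is attained at the rate $\epsilon$ times a power of $\log\epsilon$, which is slightly better than the known estimate.
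\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Epstein--Glaser (EG) formulation of perturbative quantum field theory~\cite{EG73} separates the ultraviolet problem from the infrared (IR) one. Every interaction vertex $\cL_1,\ldots,\cL_{\mathrm q}$ is multiplied by a Schwartz switching function $g_l$, and the advanced and retarded interacting fields $C_{\mathrm{adv/ret}}(\bg;x)$ are constructed as formal power series in the presence of this cutoff. The cutoff then has to be removed. Let $g_l(0)=1$ and $g_{l,\epsilon}(x)=g_l(\epsilon x)$. The Wightman functions are the limits
\begin{equation}\label{eq:intro}
 \lim_{\epsilon\searrow0}\,(\Omega|C_{1,\mathrm{adv/ret}}(\bg_\epsilon;x_1)\cdots C_{m,\mathrm{adv/ret}}(\bg_\epsilon;x_m)\Omega),
\end{equation}
and the Green functions are the corresponding limits for time-ordered products. The \emph{weak adiabatic limit} is said to exist if, order by order, these limits exist as tempered distributions and depend neither on the functions $g_l$ nor on the choice between advanced and retarded fields.

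Epstein and Glaser~\cite{EG73} established this for theories with a mass gap. Blanchard and Seneor~\cite{BS75} treated quantum electrodynamics and the massless $\varphi^4$ model. Outside the EG framework, Green functions of massless theories were constructed in~\cite{Low76,BM77}, and Wightman functions of the $\varphi^4$ model in~\cite{Ste93}. The general result is due to Duch~\cite{Duc18}. It applies whenever
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item all vertices have canonical dimension $4$, or
\item all vertices have canonical dimension $3$ and each contains a massive field.
\end{enumerate}
Duch showed that in these models the time-ordered products can be made to satisfy a normalization condition called \textbf{N.wAL}, and that this condition implies the existence of the weak adiabatic limit \cite[Theorems 3.19 and 3.20]{Duc18}. The only proof known to us in this generality is the one in that paper and in the thesis~\cite{Duc17}. It describes the behavior of Fourier transforms near zero momentum by writing them as sums of derivatives of continuous functions. About a dozen auxiliary results carry these representations through products and through the splitting into advanced and retarded parts, for two different notions of IR index.

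The purpose of this paper is to prove both theorems in a simpler way, under the same hypotheses and for the same test functions. They appear below as Theorems~\ref{thm:norm} and~\ref{thm:main}. The error in~\eqref{eq:intro} comes out as $O(\epsilon|\log\epsilon|^p)$, where \cite{Duc18} gives $O(\epsilon^\kappa)$ for every $\kappa<1$. There are three simplifications.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item We estimate directly the value of a distribution on a dilated test function, and we dilate \emph{all} its arguments, including the positions of the observed fields. One notion of IR order then suffices, and no external momenta have to be carried as parameters.
\item For this notion the treatment of products, with massless or massive lines, reduces to one inequality (Lemma~\ref{lem:product}). Riesz distributions are not needed.
\item The analysis of the Fourier transform of a splitting function, and of the singular convolutions with it, is replaced by differentiating and then integrating in the single variable $\epsilon$ (Lemma~\ref{lem:cones}). This one lemma produces both the counterterms and the adiabatic limit. The counterterms are read off from the time-ordered products themselves, without passing through advanced products.
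\end{enumerate}
From the literature we take only the ultraviolet construction of time-ordered products, Wick's theorem and causal factorization. No IR estimate is quoted.

Several ingredients are not new. The condition \textbf{N.wAL} and the power-counting exponents are those of~\cite{Duc18}. The plan of controlling the difference between advanced and retarded products by induction comes from~\cite{EG73,BS75,Duc18}. The positivity of the energy is used in Lemma~\ref{lem:product} as in Theorem~0 of~\cite{EG73}. Covering the complement of the diagonal by regions of causal factorization is a standard ultraviolet technique~\cite{PS16,BF00}. Lemma~\ref{lem:cones} is a large-distance counterpart of the extension theorem of~\cite{BF00}. Statements of its type are familiar in the asymptotic theory of distributions~\cite{Mey98,EK02,DZ06,PV13}. Our contribution is the reduction of the whole problem to these two lemmas.

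Section~\ref{sec:EG} fixes the framework. Section~\ref{sec:existence} contains the complete proof, and Section~\ref{sec:summary} a summary. Appendix~\ref{sec:momentum} translates our bounds into the momentum-space language of~\cite{Duc18}, so that the two theorems of that paper are recovered as they are stated there. The appendix is not used in the proof of the existence of the limit.

The closed forward light cone is denoted by $\overline V^+$, the Euclidean norm by $|\cdot|$, and the vacuum expectation value (VEV) by $\vev{X}=(\Omega|X\Omega)$. The value of a distribution $t$ on a test function $G$ is written $t(G)$. Throughout, $\chi$ is a smooth compactly supported function equal to $1$ near the origin.

\section{Epstein--Glaser approach}\label{sec:EG}

This section lists the standard definitions and facts that we use. The setting is that of \cite[Section~2]{Duc18}.

\subsection{Time-ordered products}

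The free fields $A_i$ are the components of finitely many scalar, Dirac and Feynman-gauge vector fields, massive or massless. A \emph{generator} is a symbol $\partial^\alpha\! A_i$. Its dimension is $|\alpha|+\frac32$ for a Dirac field and $|\alpha|+1$ otherwise, and it is even or odd according to its statistics. Let $\Fa$ be the free graded-commutative algebra on the generators. An element is \emph{homogeneous} if it has definite dimension and parity.

A \emph{monomial} $s$ is a product of generators written in a fixed order. For $B\in\Fa$ we denote by $B^{(s)}$ the graded derivative of $B$ with respect to all factors of $s$. For a list of monomials $\bs=(s_1,\ldots,s_n)$ we set $\dim\bs=\sum_j\dim s_j$. The list is \emph{massless} if no massive generator occurs in it, and \emph{trivial} if all $s_j=1$. Note that
\begin{equation}\label{eq:dim1}
 \dim\bs\geq1\quad\text{for every non-trivial list }\bs.
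\end{equation}
If $t\in\cS'(\R^{4n})$ is translation invariant, then $\underline t\in\cS'(\R^{4(n-1)})$ denotes the same distribution expressed in the relative coordinates $\xi_j=x_j-x_n$. For $n=1$ it is a number.

Fix $\bc\in\{0,1\}$. The time-ordered products $\T(I)$, where $I=(B_1(x_1),\ldots,B_n(x_n))$, are operator-valued tempered distributions on the Fock space, multilinear in $B_j\in\Fa$. For homogeneous arguments they obey the following axioms.
\begin{enumerate}[label=\textbf{A.\arabic*},leftmargin=*]
\item $\T(I)$ is covariant under translations.
\item\label{ax:parity} $\vev{\T(I)}=0$ if the total parity of $I$ is odd.
\item\label{ax:wick} With the signs and factorials that occur for the ordinary product of Wick polynomials,
\[
 \T(I)=\sum_{\bs}\frac{\pm1}{\bs!}\,\vev{\T(B_1^{(s_1)}(x_1),\ldots,B_n^{(s_n)}(x_n))}\;{:}s_1(x_1)\cdots s_n(x_n){:}\,.
\]
\item\label{ax:unit} $\T(\emptyset)=1$, $\T(B(x))={:}B(x){:}$, and an argument equal to $1\in\Fa$ can be omitted.
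\item $\T(I)$ is graded-symmetric in its arguments.
\item\label{ax:causal} $\T(I',I'')=\T(I')\T(I'')$ on the open set where no point of $I'$ lies in the causal past of a point of $I''$.
\item\label{ax:sd} For $t=\vev{\T(I)}$ and every $\sigma>\sum_j(\dim B_j+\bc)$ the distribution $\lambda^\sigma\underline t(\lambda\xi)$ tends to zero as $\lambda\searrow0$.
\end{enumerate}

\begin{thm}[\cite{EG73,BF00}]\label{thm:EG}
Let $n\geq2$. Time-ordered products with fewer than $n$ arguments that satisfy the axioms can be supplemented by products with $n$ arguments that satisfy them. The axioms remain valid if one subtracts distributions $v(B_1,\ldots,B_n)$ from the VEVs with $n$ arguments and redefines the operators by \ref{ax:wick}, provided that:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $v$ is multilinear and graded-symmetric, and vanishes if the total parity is odd or some $B_j=1$;
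\item for homogeneous arguments $v$ is a linear combination of derivatives of $\delta(\xi_1)\cdots\delta(\xi_{n-1})$ of order at most
\begin{equation}\label{eq:omega}
 \omega=4-\sum_{j=1}^n(4-\bc-\dim B_j).
\end{equation}
\end{enumerate}
\end{thm}

The references deal with $\bc=0$. The additional term $n\bc$ in \ref{ax:sd} is additive in the number of arguments, so it passes through their induction unchanged.

\subsection{Wick's theorem}\label{sec:wick}

A \emph{contraction} between two groups of points $x=(x_1,\ldots,x_n)$ and $x'=(x'_1,\ldots,x'_{n'})$ is a product of $r\geq0$ two-point functions of generators,
\begin{equation}\label{eq:w}
\begin{gathered}
 w(x,x')=\prod_{j=1}^r\vev{\Phi_j(x_{i_j})\Phi'_j(x'_{i'_j})}=\int\rd\nu(k)\,E_k(x,x'),\\
 E_k(x,x')=\exp\Big(-\ri\sum_{j=1}^r k_j\cdot(x_{i_j}-x'_{i'_j})\Big).
\end{gathered}
\end{equation}
Here $\nu$ is a polynomial times a product of invariant measures on mass shells. In particular, $|\nu|$ is a tempered measure supported in $(\overline V^+)^r$. We set $\dim w=\sum_j(\dim\Phi_j+\dim\Phi'_j)$. We call $w$ \emph{massless} if all its generators are massless, and \emph{massive} otherwise. The free two-point functions give the following alternative.
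\begin{itemize}[leftmargin=*]
\item If $w$ is massless, then $\rd\nu(\epsilon k)=\epsilon^{\dim w}\rd\nu(k)$. Indeed, the $j$-th line contributes $\theta(k_j^0)\delta(k_j^2)\rd^4k_j$ times a homogeneous polynomial of degree $\dim\Phi_j+\dim\Phi'_j-2$.
\item If $w$ is massive, then $\nu$ vanishes near $k=0$.
\end{itemize}
For tempered distributions $t$ in $x$ and $t'$ in $x'$, at least one of which is translation invariant, put
\begin{equation}\label{eq:ttw}
 (t\,t'w)(G)=\int\rd\nu(k)\,(t\otimes t')(E_kG).
\end{equation}
The convergence of the integral will be seen in the proof of Lemma~\ref{lem:product}.

By a \emph{composite product} $F(I)$ we mean a linear combination of expressions $\pm\T(I_1)\cdots\T(I_j)$, where $I_1,\ldots,I_j$ is a partition of $I$ and the sign comes from reordering the odd arguments. Wick's theorem for composite products \cite[Section~4]{EG73} states that
\begin{equation}\label{eq:wick}
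 \vev{F(I)F'(I')}=\sum_w c_w\,\vev{F(I^{(\bu)})}\,\vev{F'(I'^{(\bu')})}\,w.
\end{equation}
The sum runs over finitely many contractions, the $c_w$ are constants, and $c_w=1$ for the empty contraction. The lists $\bu$ and $\bu'$ consist of the generators which $w$ attaches to the individual points, and $I^{(\bu)}=(B_1^{(u_1)}(x_1),\ldots,B_n^{(u_n)}(x_n))$. Thus
\begin{equation}\label{eq:dimw}
 \dim w=\dim\bu+\dim\bu'.
\end{equation}
The products in \eqref{eq:wick} are given by \eqref{eq:ttw}, where $k$ collects the momenta of the intermediate particles.

\subsection{Wightman and Green functions}\label{sec:WG}

Let $I=(B_1(y_1),\ldots,B_n(y_n))$ and $J=(C_1(x_1),\ldots,C_m(x_m))$. We take $m\geq1$, since for $m=0$ there is nothing to prove. Fix a partition of $J$ into consecutive blocks $J_1,\ldots,J_b$. It will be suppressed in the notation. Let $S$ be the generating functional of the time-ordered products,
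\[
 S(\bg)=\T\exp\Big(\ri\sum_j\int\rd^4y\,g_j(y)B_j(y)\Big),\qquad \bg=\sum_jg_j\otimes B_j,
\]
with Grassmann-valued test functions for odd fields. Let $\bh_i$ be a source of the same kind for the fields in $J_i$, and set
\[
 \mathcal A=\prod_{i=1}^b S(\bg+\bh_i)S(\bg)^{-1},\qquad
 \mathcal R=\prod_{i=1}^b S(\bg)^{-1}S(\bg+\bh_i).
\]
The advanced and retarded products $\Adv(I;J)$ and $\Ret(I;J)$ are $(-\ri)^{n+m}$ times the derivatives of $\mathcal A$ and $\mathcal R$ at zero, taken once with respect to each of the $n+m$ test functions. They are composite products. We need two of their properties.

The first comes from causal factorization~\cite{EG73}: $S(\bg'+\bg+\bg'')=S(\bg'+\bg)S(\bg)^{-1}S(\bg+\bg'')$ if $\supp\bg''$ does not meet the causal future of $\supp\bg'$. It shows that $\mathcal A$ depends on $\bg$ only in the future of the sources $\bh_i$, and $\mathcal R$ only in their past. Hence
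\begin{equation}\label{eq:support}
 \supp\Adv(I;J)\subset\Gamma^+,\qquad\supp\Ret(I;J)\subset\Gamma^-,
\end{equation}
where $\Gamma^\pm=\{(y,x):y_1,\ldots,y_n\in\{x_1,\ldots,x_m\}\pm\overline V^+\}$ are closed cones.

The second is the evident identity $\mathcal A\,S(\bg)=S(\bg)\,\mathcal R$. By the Leibniz rule it gives
\begin{equation}\label{eq:ASSR}
 \Adv(I;J)-\Ret(I;J)=\sum_{\substack{I'\sqcup I''=I\\ I'\neq\emptyset}}\big[\sigma\,\T(I')\Ret(I'';J)-\sigma'\Adv(I'';J)\T(I')\big].
\end{equation}
The signs $\sigma,\sigma'$ come from reordering the odd arguments. They are equal if the total parity of $I'$ is even.

Up to constant factors, the coefficients of the regularized Wightman and Green functions are the VEVs of $\Adv(I;J)$ or $\Ret(I;J)$ with $I=(\cL_{l_1}(y_1),\ldots,\cL_{l_n}(y_n))$, integrated with $g_{l_1}(\epsilon y_1)\cdots g_{l_n}(\epsilon y_n)$. The Wightman functions correspond to $b=m$ and the Green functions to $b=1$.

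\section{Existence of weak adiabatic limit}\label{sec:existence}

\subsection{Idea of proof}

At distances of order $1/\epsilon$ a massless field of dimension $d$ has size $\epsilon^d$, and massive intermediate particles are negligible. In this counting the normalization condition says that $S(\bg_\epsilon)$ has size $1$. We want to show that $\mathcal A$ and $\mathcal R$ equal a common multiple of the identity, up to terms of size~$\epsilon$.

Suppose this is known in lower orders. The multiples of the identity cancel in $\mathcal AS=S\mathcal R$, so in the next order $\mathcal A-\mathcal R$ has size $\epsilon$. Seen from far away, the observed fields sit at the origin, and the supports of $\mathcal A$ and $\mathcal R$ meet only there. Hence $\mathcal A$ itself has size $\epsilon$, apart from a contribution located at the origin. By \eqref{eq:dim1}, the only such contribution that is larger than $\epsilon$ is a multiple of the identity. Its coefficient is the adiabatic limit. The rest of this section carries out the argument for the coefficients of the Wick expansion.

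\subsection{Mathematical preliminaries}

For $G\in\cS(\R^N)$ let
\[
 G_\epsilon(z)=G(\epsilon z),\qquad \|G\|_M=\max_{|\alpha|\leq M}\sup_z\,(1+|z|)^M|\partial^\alpha G(z)|.
\]
All estimates refer to $0<\epsilon\leq1$. We write $\phi(\epsilon)=\Ol(\epsilon^d)$ if $|\phi(\epsilon)|\leq\const\,\epsilon^d(1+|\log\epsilon|)^p$ for some $p\in\N_0$.

\begin{dfn}
A distribution $t\in\cS'(\R^N)$ has \emph{IR order} $d\in\R$ if $t(G_\epsilon)=\Ol(\epsilon^d)$ for all $G\in\cS(\R^N)$, with a power $p$ independent of $G$.
\end{dfn}

The distributions of IR order $d$ form a vector space, which shrinks as $d$ grows and is invariant under linear changes of coordinates. Since $\|G_\epsilon\|_M\leq\epsilon^{-M}\|G\|_M$, every tempered distribution has some IR order. By the Banach--Steinhaus theorem, IR order $d$ implies that for some $M$
\begin{equation}\label{eq:uniform}
 |t(G_\epsilon)|\leq\const\,\epsilon^d(1+|\log\epsilon|)^p\,\|G\|_M,
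\end{equation}
with a constant independent of $G$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item If $t$ and $t'$ have IR orders $d$ and $d'$, then $t\otimes t'$ has IR order $d+d'$.
\item A translation-invariant $t\in\cS'(\R^{4n})$ has IR order $d$ iff $\underline t$ has IR order $d+4$.
\item If $t-\sum_{|\gamma|<d}c_\gamma\partial^\gamma\delta$ has IR order $d$, then for $|\gamma|<d$ and $G(0)=1$
\[
 \lim_{\epsilon\searrow0}t(z^\gamma G_\epsilon)=(-1)^{|\gamma|}\gamma!\,c_\gamma.
\]
In particular, the constants $c_\gamma$ are determined by $t$.
\end{enumerate}
\end{lem}
\begin{proof}
(A) We have $(t\otimes t')(G_\epsilon)=t(H_\epsilon)$ with $H(z)=t'(G(z,\cdot)_\epsilon)$. By \eqref{eq:uniform} for $t'$, every seminorm of $H$ is $\Ol(\epsilon^{d'})$. Now apply \eqref{eq:uniform} for $t$.

(B) Let $\underline G(\xi)=\int\rd^4a\,G(\xi_1+a,\ldots,\xi_{n-1}+a,a)$. Then $t(G_\epsilon)=\epsilon^{-4}\,\underline t((\underline G)_\epsilon)$, and every Schwartz function of $\xi$ is of the form $\underline G$.

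(C) Since $z^\gamma G_\epsilon=\epsilon^{-|\gamma|}(z^\gamma G)_\epsilon$, the part of IR order $d$ contributes $\Ol(\epsilon^{d-|\gamma|})$, which tends to zero. The contribution of the derivatives of $\delta$ tends to their value on $z^\gamma$.
\end{proof}

\subsection{Product}

\begin{lem}\label{lem:product}
Let $t\in\cS'(\R^{4n})$ and $t'\in\cS'(\R^{4n'})$ have IR orders $d$ and $d'$, and let one of them be translation invariant. If the contraction $w$ is massless, then $t\,t'w$ has IR order $d+d'+\dim w$. If $w$ is massive, then $t\,t'w$ has every IR order.
\end{lem}
\begin{proof}
Let $t$ be translation invariant. The other case is the same, with the two groups of points exchanged. Given $G$, and with $\xi_n=0$, set
\[
 H^k(\xi,x')=E_k(\xi,x')\int\rd^4a\;\re^{-\ri(k_1+\ldots+k_r)\cdot a}\,G(\xi_1+a,\ldots,\xi_n+a,x').
\]
The integral is a Schwartz function of $\xi$, $x'$ and $k_1+\ldots+k_r$. On the support of $\nu$ all $k_j$ lie in $\overline V^+$, so that $|k|\leq\sqrt2\,(k_1^0+\ldots+k_r^0)$. Therefore $\|H^k\|_M\leq\const\,(1+|k|)^{-L}$ on $\supp\nu$, for all $M$ and $L$.

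Since $E_kG_\epsilon=(E_{k/\epsilon}G)_\epsilon$, we have
\[
 (t\otimes t')(E_kG_\epsilon)=\epsilon^{-4}\,(\underline t\otimes t')\big((H^{k/\epsilon})_\epsilon\big).
\]
By Lemma~\ref{lem:basic} the distribution $\underline t\otimes t'$ has IR order $d+d'+4$. Applying \eqref{eq:uniform} to it, we get for every $L$
\[
 |(t\,t'w)(G_\epsilon)|\leq\const\,\epsilon^{d+d'}(1+|\log\epsilon|)^p\int\rd|\nu|(k)\,(1+|k|/\epsilon)^{-L}.
\]
The integral converges for large $L$. If $w$ is massless, it equals $\const\,\epsilon^{\dim w}$ by homogeneity. If $w$ is massive, it is $O(\epsilon^L)$, because $\nu$ vanishes near the origin.
\end{proof}

\subsection{Cones}

We call a function \emph{flat} if it vanishes at the origin together with all its derivatives. For an open cone $U\subset\R^N\setminus\{0\}$, let $\cS(U)$ be the space of flat Schwartz functions supported in some closed cone contained in $U\cup\{0\}$. We say that $t$ has IR order $d$ \emph{in} $U$ if $t(G_\epsilon)=\Ol(\epsilon^d)$ for all $G\in\cS(U)$, with $p$ independent of $G$. This property depends only on the restriction of $t$ to $U$. Indeed, cutting off an element of $\cS(U)$ near zero and near infinity approximates it in $\cS(\R^N)$ by functions with compact support in $U$.

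\begin{lem}\label{lem:cones}
Let $\R^N\setminus\{0\}$ be covered by finitely many open cones, and let $t\in\cS'(\R^N)$ have IR order $d$ in each of them. Then there are constants $c_\gamma$ such that
\[
 t-\sum_{|\gamma|<d}c_\gamma\partial^\gamma\delta
\]
has IR order $d$. In particular, if $d\leq0$, then $t$ has IR order $d$.
\end{lem}
\begin{proof}
Denote the cones by $U_i$. Take a subordinate smooth partition of unity $\theta_i$ on the unit sphere and extend it homogeneously with degree $0$. If $G$ is flat, then $\theta_iG\in\cS(U_i)$, and so $t(G_\epsilon)=\Ol(\epsilon^d)$. The flat functions form a closed subspace of $\cS(\R^N)$. By the Banach--Steinhaus theorem, \eqref{eq:uniform} holds on this subspace. We enlarge $M$ so that $M\geq d$ and $t$ is continuous with respect to $\|\cdot\|_M$, and we set $k=M+1$.

Suppose that $G(z)=O(|z|^k)$ at the origin. Then $\|\chi(\cdot/\rho)G\|_M=O(\rho)$ as $\rho\searrow0$, by the Leibniz rule. Apply \eqref{eq:uniform} to the flat function $(1-\chi(\cdot/\rho))G$ and let $\rho\searrow0$ at fixed $\epsilon$. We conclude that
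\begin{equation}\label{eq:finite}
 \text{\eqref{eq:uniform} holds for all $G\in\cS(\R^N)$ such that $G(z)=O(|z|^k)$.}
\end{equation}

Now let $G$ be arbitrary and put $\phi(\epsilon)=t(G_\epsilon)$. Then
\[
 \epsilon^k\phi^{(k)}(\epsilon)=t(H_\epsilon),\qquad H(z)=\sum_{|\gamma|=k}\frac{k!}{\gamma!}\,z^\gamma\partial^\gamma G(z)=O(|z|^k).
\]
Hence $\phi^{(k)}(\epsilon)=\Ol(\epsilon^{d-k})$. A function with derivative $\Ol(\epsilon^{\beta-1})$ is $\Ol(\epsilon^\beta)$ if $\beta\leq0$ (integrate from $1$), and is a constant plus $\Ol(\epsilon^\beta)$ if $\beta>0$ (integrate from $0$). The power of the logarithm increases, by one, only if $\beta=0$. After $k$ integrations we obtain
\[
 t(G_\epsilon)=\sum_{0\leq j<d}v_j(G)\,\epsilon^j+\Ol(\epsilon^d).
\]

The coefficients of such an expansion are unique. Thus $v_j$ is linear and $v_j(G_\lambda)=\lambda^jv_j(G)$. By \eqref{eq:finite}, $v_j(G)=0$ if $G(z)=O(|z|^k)$. So $v_j(G)$ is a linear combination of the numbers $\partial^\gamma G(0)$ with $|\gamma|<k$, and the scaling relation leaves only the terms with $|\gamma|=j$. Consequently, $v=\sum_{j<d}v_j$ has the form $\sum_{|\gamma|<d}c_\gamma\partial^\gamma\delta$, and $(t-v)(G_\epsilon)=\Ol(\epsilon^d)$.
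\end{proof}

\subsection{Normalization}

We consider the same models as \cite{Duc18}.

\begin{asm}\label{asm}
The vertices $\cL_1,\ldots,\cL_{\mathrm q}\in\Fa$ are even and homogeneous, and one of the following holds:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item all of them have dimension $4$, and $\bc=0$;
\item all of them have dimension $3$, each of their monomials has a massive factor, and $\bc=1$.
\end{enumerate}
\end{asm}

For $n\geq1$, vertices $\cL_{l_1},\ldots,\cL_{l_n}$ and a list $\bs=(s_1,\ldots,s_n)$ put
\[
 t_\bs=\vev{\T(\cL_{l_1}^{(s_1)}(x_1),\ldots,\cL_{l_n}^{(s_n)}(x_n))}.
\]
All statements about $t_\bs$ are meant for every choice of $l_1,\ldots,l_n$. The normalization condition of~\cite{Duc18} is the following.
\begin{enumerate}[label=\textbf{N.wAL},leftmargin=*]
\item\label{norm} For every massless list $\bs$, every $|\gamma|<4-\dim\bs$ and every Schwartz function $G$ with $G(0)=1$,
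\[
 \lim_{\epsilon\searrow0}\underline t_\bs(\xi^\gamma G_\epsilon)=0.
\]
\end{enumerate}
This is the definition, written in position space, of the statement that the Fourier transform of $\underline t_\bs$ has a zero of order $4-\dim\bs$ at the origin in the sense of {\L}ojasiewicz~\cite{Loj57}.

\begin{thm}\label{thm:norm}
\leavevmode
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item Under Assumption~\ref{asm} there exist time-ordered products that satisfy \ref{norm}.
\item The condition \ref{norm} holds iff
\begin{equation}\label{eq:star}
 t_\bs\text{ has IR order }-\dim\bs\text{ for every massless list }\bs.
\end{equation}
In that case \eqref{eq:star} also holds with any composite product in place of $\T$.
\end{enumerate}
\end{thm}
\begin{proof}
We first note that the property \eqref{eq:star} passes from two composite products to their product. Let the list $\bs$ be divided between the factors into $\bs'$ and $\bs''$, and apply Lemma~\ref{lem:product} to each term of \eqref{eq:wick}. The terms with massive $w$ have every IR order. By \eqref{eq:dimw}, the terms with massless $w$ have IR order
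\begin{equation}\label{eq:count}
 -(\dim\bs'+\dim\bu)-(\dim\bs''+\dim\bu')+\dim w=-\dim\bs.
\end{equation}
This proves the last sentence of the theorem. The rest is proved by induction on the number $n$ of arguments.

\emph{One argument.} Here $t_\bs$ is the constant term of $\cL_l^{(s)}$. Both \ref{norm} and \eqref{eq:star} say that it vanishes for massless $s$ with $\dim s<4$. This is true under Assumption~\ref{asm}, since no vertex contains such a monomial.

\emph{Part (B).} Let $n\geq2$ and let \eqref{eq:star} hold for fewer than $n$ arguments. For a non-empty proper subset $K\subset\{1,\ldots,n\}$, let $U_K$ be the set of those $\xi$ for which no $x_i$ with $i\in K$ lies in the causal past of any $x_j$ with $j\notin K$. These sets are open cones. They cover $\R^{4(n-1)}\setminus\{0\}$: choose a point with the largest time coordinate, and let $K$ label all the points that coincide with it.

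By \ref{ax:causal}, in $U_K$ the distribution $t_\bs$ agrees up to a sign with the VEV of a product of two time-ordered products with fewer arguments. By \eqref{eq:count} and Lemma~\ref{lem:basic}(B), $\underline t_\bs$ has IR order $4-\dim\bs$ in $U_K$. Lemma~\ref{lem:cones} gives a distribution
\begin{equation}\label{eq:v}
 v_\bs=\sum_{|\gamma|<4-\dim\bs}c_\gamma\partial^\gamma\delta\quad\text{such that}\quad\underline t_\bs-v_\bs\text{ has IR order }4-\dim\bs.
\end{equation}
By Lemma~\ref{lem:basic}(B) and (C), each of the conditions \ref{norm} and \eqref{eq:star} for $n$ arguments is equivalent to the vanishing of all $v_\bs$. This proves Part~(B).

\emph{Part (A).} Suppose that products with fewer than $n$ arguments satisfying \eqref{eq:star} have been constructed. Take any products with $n$ arguments provided by Theorem~\ref{thm:EG}. It suffices to check that the subtraction of the distributions $v_\bs$ is allowed by that theorem.

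Let $V\subset\Fa$ be the span of all $\cL_l^{(s)}$ with massless $s$. It is a graded subspace. For $B_j=\cL_{l_j}^{(s_j)}$ the number \eqref{eq:omega} is $\omega=4-\dim\bs$, because $\dim\cL_l=4-\bc$. By \eqref{eq:v} and linearity, for all homogeneous $B_1,\ldots,B_n\in V$ there is a combination $v(B_1,\ldots,B_n)$ of derivatives of $\delta$ of order less than $\omega$ whose subtraction gives the VEV, in relative coordinates, IR order $\omega$.

By Lemma~\ref{lem:basic}(C) this combination is unique. Hence it defines a multilinear map on $V^n$, which vanishes for odd total parity. The map is graded-symmetric, because permutations act linearly on $\xi$. If $1\in V$ and some $B_j=1$, then by \ref{ax:unit} the VEV is a tensor product of VEVs with $n-1$ arguments and with one argument. It already has the required order by Lemma~\ref{lem:basic}(A), so $v=0$ in this case. Finally, extend $v$ to $\Fa^n$ by means of a projection $\Fa\to V$ that preserves dimension and parity. Such a projection maps $1$ to $1$ or to $0$. Thus the extension satisfies conditions (1) and (2) of Theorem~\ref{thm:EG}.
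\end{proof}

\subsection{Proof of existence}

Fix $C_1,\ldots,C_m\in\Fa$ and a partition as in Section~\ref{sec:WG}. For $n\geq0$, vertices $\cL_{l_1},\ldots,\cL_{l_n}$ and a list $\bs=(s_1,\ldots,s_{n+m})$ put
\[
 a^+_\bs=\vev{\Adv(\cL_{l_1}^{(s_1)}(y_1),\ldots,\cL_{l_n}^{(s_n)}(y_n);C_1^{(s_{n+1})}(x_1),\ldots,C_m^{(s_{n+m})}(x_m))}.
\]
Define $a^-_\bs$ in the same way with $\Ret$ in place of $\Adv$. For the trivial list we write $a^\pm$.

\begin{thm}\label{thm:main}
Suppose that the time-ordered products satisfy \ref{norm}. For all $n\geq0$ and all $l_1,\ldots,l_n$ the following holds.
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item If $\bs$ is massless and non-trivial, then for all $g\in\cS(\R^{4n})$ and $f\in\cS(\R^{4m})$
\[
 a^\pm_\bs(g_\epsilon\otimes f)=\Ol(\epsilon^{1-\dim\bs}).
\]
\item There is a distribution $W\in\cS'(\R^{4m})$, the same for both signs, such that for all $g\in\cS(\R^{4n})$ and $f\in\cS(\R^{4m})$
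\[
 a^\pm(g_\epsilon\otimes f)=g(0)\,W(f)+\Ol(\epsilon).
\]
In particular, the weak adiabatic limit exists.
\end{enumerate}
\end{thm}
\begin{proof}
By linearity we may take the $C_j$ homogeneous. Fix $f$. We regard $f(x)a^\pm_\bs(y,x)$ as a distribution in all the variables $(y,x)\in\R^{4(n+m)}$. We prove the following claims for all massless $\bs$, by induction on $n$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The distribution $f(a^+_\bs-a^-_\bs)$ has IR order $1-\dim\bs$.
\item If $\bs$ is non-trivial, then $fa^\pm_\bs$ have IR order $1-\dim\bs$. For the trivial list there is $c\in\C$ such that both $fa^\pm-c\,\delta$ have IR order $1$.
\end{enumerate}

\emph{Proof of (i).} Assume both claims for fewer than $n$ vertices. Take the VEV of \eqref{eq:ASSR}, multiply it by $f$ and expand the right-hand side using \eqref{eq:wick}. For $n=0$ the sum is empty. Otherwise, consider the terms with a given $I'\neq\emptyset$. Let $\bs'$ be the part of $\bs$ that belongs to $I'$, and let $\bs''$ be the rest. In each term the factor coming from $\T(I')$ is translation invariant, and by \eqref{eq:ttw} the function $f$ can be absorbed into the other factor. So Lemma~\ref{lem:product} applies. There are three cases.
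\begin{itemize}[leftmargin=*]
\item If the contraction is massive, the term has every IR order.
\item If the contraction is massless and non-empty, it adds at least one generator to $\bs''$. The factor coming from $\Adv$ or $\Ret$ therefore has a non-trivial list, and (ii) applies to it. The other factor obeys \eqref{eq:star}. The count \eqref{eq:count}, increased by $1$, gives IR order $1-\dim\bs$.
\item The two terms with the empty contraction vanish by \ref{ax:parity}, unless $I'$ is even. If it is even, then $\sigma=\sigma'$, and they add up to $\sigma\,t_{\bs'}\otimes f(a^-_{\bs''}-a^+_{\bs''})$. By \eqref{eq:star}, (i) and Lemma~\ref{lem:basic}(A), this has IR order $1-\dim\bs$.
\end{itemize}
This proves (i) for $n$ vertices.

\emph{Proof of (ii).} A point of $\Gamma^+\cap\Gamma^-$ with $x=0$ has all $y_j\in\overline V^+\cap(-\overline V^+)=\{0\}$. Hence the complement of the origin is covered by three open cones: the complement of $\Gamma^+$, the complement of $\Gamma^-$, and $\{x\neq0\}$. By \eqref{eq:support}, the distribution $fa^+_\bs$ vanishes in the first cone and equals $f(a^+_\bs-a^-_\bs)$ in the second.

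In the third cone it has every IR order. Indeed, a function $G\in\cS(\{x\neq0\})$ is flat, and $|(y,x)|\leq\const\,|x|$ on its support. For every $j$ it can therefore be written as $G=|x|^{2j}H$ with a Schwartz function $H$. If $a^+_\bs$ is continuous with respect to $\|\cdot\|_M$, then
\[
 (fa^+_\bs)(G_\epsilon)=\epsilon^{2j}\,a^+_\bs\big(|x|^{2j}f\,H_\epsilon\big)=O(\epsilon^{2j-M}).
\]

Thus Lemma~\ref{lem:cones} applies to $fa^+_\bs$ with $d=1-\dim\bs$. If $\bs$ is non-trivial, then $d\leq0$ by \eqref{eq:dim1}, and nothing is subtracted. If $\bs$ is trivial, then $d=1$, and the subtracted term is $c\,\delta$. This is (ii) for $a^+_\bs$. By (i) it holds for $a^-_\bs$ with the same $c$. The induction is complete.

\emph{Conclusion.} Evaluate the distributions in (ii) on $(g\otimes\chi)_\epsilon$. This gives (A) and (B), with $W(f)=c$, for the test function $g_\epsilon\otimes f\chi_\epsilon$ in place of $g_\epsilon\otimes f$. The difference between the two is smaller than any power of $\epsilon$, because this is true of every seminorm of $f(1-\chi_\epsilon)$, while $\|g_\epsilon\|_M\leq\epsilon^{-M}\|g\|_M$. Finally, $W$ is a pointwise limit of tempered distributions, so it is a tempered distribution.
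\end{proof}

\section{Summary and outlook}\label{sec:summary}

Theorems~\ref{thm:norm} and~\ref{thm:main} construct the Wightman and Green functions in all models satisfying Assumption~\ref{asm}. The two proofs follow one pattern. In each cone of a suitable cover, causality expresses the distribution under study through lower orders, up to negligible terms. Lemma~\ref{lem:product} bounds these expressions, and Lemma~\ref{lem:cones} leaves a term supported at the origin. For time-ordered products this term is the counterterm. For advanced and retarded products it is the adiabatic limit.

Assumption~\ref{asm} and the axiom \ref{ax:sd} were used only in Theorem~\ref{thm:norm}(A). For other vertices, the remaining question is therefore whether the subtractions \eqref{eq:v} are compatible with the chosen ultraviolet bound. We have not revisited the further results of \cite[Sections 4 and 5]{Duc18} on other normalization conditions and on the vacuum state. They apply without change, since our normalization condition and our limits are the same.

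\appendix

\section{Formulation in momentum space}\label{sec:momentum}

Let $\tilde t(q)=\int\rd^Nz\,\re^{\ri q\cdot z}t(z)$. The estimates of \cite{Duc18} are expressed in the following notation. One writes $u(q,q')=O^{\mathrm{dist}}(|q|^\kappa)$ if near the origin $u$ is a finite sum $\sum_\alpha\partial_q^\alpha u_\alpha$, where $\kappa+|\alpha|\geq0$ and the $u_\alpha$ are continuous functions with $|u_\alpha(q,q')|\leq\const\,|q|^{\kappa+|\alpha|}$. The parameter $q'$ may be absent. The next lemma relates this notation to scaling bounds. It is a structure theorem of the kind introduced in~\cite{Loj57}, and we prove it by the usual dyadic argument for pointwise regularity (cf.~\cite{Mey98}).

\begin{lem}\label{lem:dictionary}
\leavevmode
\begin{enumerate}[label=(\Alph*),leftmargin=*]
\item If $t\in\cS'(\R^N)$ and $\tilde t(q)=O^{\mathrm{dist}}(|q|^\kappa)$, then $t(G_\epsilon)=O(\epsilon^\kappa)$ for all $G\in\cS(\R^N)$.
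\item Let $t_{q'}\in\cS'(\R^N)$ be weakly continuous in $q'$ for $|q'|\leq1$. Suppose that $|t_{q'}(G_\epsilon)|\leq\const\,\epsilon^\kappa\|G\|_M$ uniformly in $q'$ and $G$, where $\kappa\notin\Z$. Then $\tilde t_{q'}(q)=O^{\mathrm{dist}}(|q|^{\kappa'})$ for all $\kappa'\leq\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
(A) The number $t(G_\epsilon)$ is the value of $\tilde t$ on $(2\pi\epsilon)^{-N}\tilde G(-q/\epsilon)$. Cutting this function off to a fixed neighborhood of the origin causes an error smaller than any power of $\epsilon$. In that neighborhood integrate by parts and use the bounds on $u_\alpha$.

(B) We suppress $q'$. All bounds below are uniform in it, and all functions of $q$ are jointly continuous in $(q,q')$. Choose $k\geq1$ with $\kappa'+2k>M$, and set $\sigma=\kappa+2k$ and $\psi(z)=\chi(z)-\chi(2z)$. For $j\geq1$ define
\[
 u_j(q)=t\big(\psi(2^{-j}z)\,|z|^{-2k}\re^{\ri q\cdot z}\big).
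\]
Then $\tilde t=\widetilde{\chi t}+\sum_j(-\Delta)^ku_j$, where $\Delta$ is the Euclidean Laplacian. The hypothesis with $\epsilon=2^{-j}$ gives
\[
 |\partial^\gamma u_j(q)|\leq\const\,2^{-j(\sigma-|\gamma|)}(1+2^j|q|)^M.
\]
Let $P_j$ be the Taylor polynomial of $u_j$ at zero of degree $D=\lfloor\sigma\rfloor\geq M$. Using Taylor's formula for $2^j|q|\leq1$, and estimating $u_j$ and $P_j$ separately otherwise, we find
\[
 |u_j(q)-P_j(q)|\leq\const\,2^{-j\sigma}\min\big\{(2^j|q|)^{D},(2^j|q|)^{D+1}\big\}.
\]
Since $D<\sigma<D+1$, the series $\sum_jP_j$ converges to a polynomial, and $u=\sum_j(u_j-P_j)$ is a continuous function with $|u(q)|\leq\const\,|q|^\sigma$. Hence $\tilde t=(-\Delta)^ku+v$, where $v$ is smooth in $q$.

For a compactly supported test function $h$, the values of $\tilde t$ and of $(-\Delta)^ku$ on $\epsilon^{-N}h(q/\epsilon)$ are $O(\epsilon^\kappa)$. The same is then true of $v$, so its Taylor coefficients of order less than $\kappa$ vanish. Integrating $v$ in the first coordinate $2k$ times, starting from zero, we obtain $v=\partial_1^{2k}v_1$ with $|v_1(q)|\leq\const\,|q|^\sigma$ for $|q|\leq1$. Thus $\tilde t=(-\Delta)^ku+\partial_1^{2k}v_1$ is a representation of the required form.
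\end{proof}

We can now read off the two theorems of \cite{Duc18} in their original form. Below, $\eta>0$ is arbitrary. When there are no variables $q$, the statements reduce to the case of one argument in Theorem~\ref{thm:norm} and to the smoothness of the Fourier transform of $fa^\pm_\bs$ for $n=0$.

\emph{Theorem 3.19 of \cite{Duc18}.} The condition called \textbf{N.wAL'} there requires that the Fourier transform of $\underline t_\bs$ be $O^{\mathrm{dist}}(|q|^{4-\dim\bs-\eta})$ for all massless $\bs$, and likewise for all composite products. It follows from \ref{norm} by Theorem~\ref{thm:norm}(B), the bound \eqref{eq:uniform} and Lemma~\ref{lem:dictionary}(B). Conversely, by Lemma~\ref{lem:dictionary}(A) it gives $\underline t_\bs(\xi^\gamma G_\epsilon)=O(\epsilon^{4-\dim\bs-|\gamma|-\eta})$, and hence \ref{norm}. So the two conditions are equivalent, and by Theorem~\ref{thm:norm}(A) they can be imposed.

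\emph{Theorem 3.20 of \cite{Duc18}.} For a non-trivial massless list $\bs$, put $t_{q'}(g)=a^+_\bs(g\otimes\re^{\ri q'\cdot x}f)$. Apply the Banach--Steinhaus theorem to Theorem~\ref{thm:main}(A), first in $f$ and then in $g$. This yields the bound required in Lemma~\ref{lem:dictionary}(B) for every $\kappa<1-\dim\bs$. Therefore
\[
 \widetilde{fa^+_\bs}(q,q')=O^{\mathrm{dist}}(|q|^{1-\dim\bs-\eta}).
\]
This says that $a^+_\bs$ has IR-index $1-\dim\bs$ with respect to $y$, which is Part~(A) of that theorem. In the same way, Theorem~\ref{thm:main}(B) allows us to apply the lemma to $t(g)=a^\pm(g\otimes f)-g(0)W(f)$. The Fourier transforms in $y$ of both distributions $a^\pm(\,\cdot\otimes f)$ are therefore of the form $W(f)+O^{\mathrm{dist}}(|q|^{1-\eta})$, which is Part~(B).

\end{document}
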